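# Folding of absolute retracts and convergence actions on the Hilbert cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every non-elementary minimal convergence action has an equivariant quotient homeomorphic to the Hilbert cube. Thus the groups that act as convergence groups with the Hilbert cube as limit set are exactly the non-elementary convergence groups. They include all non-elementary hyperbolic groups, in particular the free group of rank two. The proof uses an operation, called *folding*, which glues a null family of subspaces of an absolute retract onto other, possibly overlapping, subspaces. As an application, every non-elementary hyperbolic group gives a negative answer to a question of Bhattacharyya, Halder, Lazarovich and Mj on Cannon–Thurston maps.

## 0. Introduction.

Sections 1 and 2 concern the following operation on a compact metrizable absolute retract (AR) $M$. A *folding system* in $M$ is a sequence of triples $(J_i,R_i,\varphi_i)$, where $R_i\subset J_i\subset M$ are nonempty compact ARs and $\varphi_i:J_i\to M$ are continuous maps, such that:

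- (f1) the sets $J_i$ are pairwise disjoint;
- (f2) $\varphi_i$ is the identity on $R_i$, and $\varphi_i(J_i)\cap(J_k\setminus R_k)=\emptyset$ for all $i,k$;
- (f3) the family $J_i\cup\varphi_i(J_i)$ is *null*, that is, its diameters tend to $0$.

The *folded space* is the quotient of $M$ in which each $x\in J_i$ is identified with $\varphi_i(x)$. The images $\varphi_i(J_i)$ may overlap, and they need not be ARs.

A subset $U\subset M$ is *homotopy dense* if some homotopy $H_t:M\to M$ satisfies $H_0=\mathrm{id}$ and $H_t(M)\subset U$ for $t>0$.

**0.1 Proposition.** *Let $q:M\to Y$ be the quotient map of a folding system.*

1. *$Y$ is a compact AR.*
2. *Let $U$ be homotopy dense in $M$. Suppose that there are sets $U_i\subset U\cap J_i$ such that $U_i$ is homotopy dense in $J_i$, $U_i\cap R_i$ is homotopy dense in $R_i$, and $\varphi_i(U_i)\subset U$. Then $q(U)$ is homotopy dense in $Y$.*

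We apply this to limit sets. An action of a countable group $G$ on a metric compactum $\Lambda$ is a *convergence action* if every sequence of distinct elements has a subsequence that converges to a constant, locally uniformly off one point. We consider minimal actions with $|\Lambda|\ge3$. In that case $G$ is a *non-elementary convergence group*, and $\Lambda$, which is perfect, is its *limit set*. See [Bow] for the basic theory.

The realization problem asks which groups have a given compactum as limit set. In Sections 3–5 we solve it for the Hilbert cube $Q=[0,1]^{\mathbb N}$.

**0.2 Theorem.** *Let $G$ be a non-elementary convergence group with limit set $\Lambda$. Then there are a minimal convergence action of $G$ on $Q$ and an equivariant continuous surjection $\pi:\Lambda\to Q$. The two actions have the same loxodromic elements.*

For a closed hyperbolic surface group, $\pi$ is an equivariant curve filling the Hilbert cube, analogous to the sphere-filling curves of Cannon and Thurston [CT]. More generally, we have the following.

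**0.3 Corollary.** *Every non-elementary hyperbolic group $G$ acts properly, without parabolics and with full limit set, on a locally finite hyperbolic graph whose boundary is $Q$. The Cannon–Thurston map $\partial G\to Q$ of this action exists and has an uncountable fibre.*

For the circle, the realization problem was solved by Tukia, Gabai, and Casson and Jungreis [Tu, Ga, CJ]: up to a finite kernel the groups are Fuchsian. Boundaries of hyperbolic and relatively hyperbolic groups are finite-dimensional [BM, Da], and hence so are the limit sets of their subgroups. We know of no earlier finitely generated convergence group with infinite-dimensional limit set, nor of a printed source that singles out the case of $Q$.

Bhattacharyya, Halder, Lazarovich and Mj prove that many Cannon–Thurston maps are finite-to-one. They ask whether this holds for every action of a hyperbolic group without parabolics on a proper hyperbolic space for which the map exists [BHLM, Question 5.9]. Corollary 0.3 shows that it fails for every non-elementary hyperbolic group.

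Several ingredients have earlier versions. Lemma 3.2 adapts constructions of malnormal free subgroups due to I. Kapovich [Ka] and to Dahmani, Guirardel and Osin [DGO]. Lemma 3.3 is a form of a theorem of Bestvina and Mess [BM]. Quotient actions that are not geometrically finite were constructed by Matsuda, Oguni and Yamagata [MOY], and the descending chain of subgroups in Section 4 is in the same spirit. For a single fold, Proposition 0.1(1) is close to the classical adjunction theorem for retracts [Bor]. Infinite families need an argument, since even cell-like images of $Q$ can fail to be ARs [Ta]; see [An] for related positive results under dimension hypotheses.

## 1. Absolute retracts and homotopy dense sets.

All spaces are metrizable, apart from an auxiliary simplex in Lemma 3.3. We use the following known results.

- (A) Dendrites, convex compacta in $\ell^2$ and contractible locally finite complexes are ARs. A union of two compact ARs meeting in an AR is an AR [Bor].
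- (B) Let $Y$ be compact. Suppose that for each $\epsilon>0$ the identity of $Y$ is $\epsilon$-homotopic to a map that factors through an AR. Then $Y$ is an AR. Indeed, it is an ANR by Hanner's theorem [Ha], and it is contractible.
- (C) A compact AR is homeomorphic to $Q$ if, for each $\epsilon>0$, it has two self-maps that are $\epsilon$-close to the identity and have disjoint images (Toruńczyk [To]).

Write $\mathrm{Prob}(N)$ for the compact space of probability measures on a compactum $N$. Given a surjection $p:N\to Y$ of compacta, let $\mathcal P(p)\subset\mathrm{Prob}(N)$ be the closed set of measures supported on a single fibre. A *fibrewise barycentre* is a continuous map $\beta:\mathcal P(p)\to N$ that sends each measure to a point of its fibre.

**1.1 Lemma.** *Suppose that $N$ is a compact AR and that $p$ has a fibrewise barycentre. Then there is a map $h:Y\times(0,1]\to N$ such that $ph(\cdot,t)\to\mathrm{id}_Y$ uniformly as $t\to0$. Moreover, $Y$ is an AR, and $p$ sends homotopy dense sets to homotopy dense sets.*

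**Proof:** Extend $\beta$ over $\mathrm{Prob}(N)$. For each $n$, take a finite partition of unity $(\lambda_k)$ on $Y$ with supports of diameter less than $1/n$. Choose $x_k\in p^{-1}(\mathrm{supp}\,\lambda_k)$, and put
$$\sigma(y,1/n)=\sum_k\lambda_k(y)\delta_{x_k}.$$
Interpolate linearly in $t$, and put $h=\beta\sigma$.

If $(y_n,t_n)\to(y,0)$, every accumulation point of $\sigma(y_n,t_n)$ is supported on $p^{-1}(y)$. Hence $ph(y_n,t_n)\to y$. This proves the first assertion, and (B) gives the second. If $H_t$ pushes $N$ into $U$, then $pH_th(\cdot,t)$ pushes $Y$ into $p(U)$. ∎

Fix a compactum $Y$ and put $W=Y\times(0,1]$. Two maps from a subset of $W$ to a compactum are *asymptotic* if their distance tends to $0$ uniformly as $t\to0$.

**1.2 Lemma.** *Let $U$ be homotopy dense in a compact AR $N$, and let $S\subset S'$ be closed subsets of $W$, with $S$ possibly empty. Let $f:S'\to N$ be a map. Then any map $g:S\to U$ asymptotic to $f|_S$ extends to a map $S'\to U$ asymptotic to $f$.*

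**Proof:** Embed $N$ in $\ell^2$ and take a retraction $r:\ell^2\to N$. Put $S^+=S\cup(Y\times\{0\})$. The function $g-f$, extended by zero, is continuous on the compact set $S^+$. Extend it to $\xi:Y\times[0,1]\to\ell^2$. If $H_t$ pushes $N$ into $U$, the required map is
$$w\mapsto H_{\min(1,\,\mathrm{dist}(w,S^+))}\,r\big(f(w)+\xi(w)\big).\qquad∎$$

For a nonempty closed set $A\subset N$, the *reduced product* $N\times_AQ$ is obtained from $N\times Q$ by collapsing each $\{a\}\times Q$, $a\in A$, to a point.

**1.3 Lemma.** *If $N$ is a compact AR, so is $N\times_AQ$. If $N\setminus A$ is homotopy dense in $N$ and $Q'$ is homotopy dense in $Q$, then $(N\setminus A)\times Q'$ is homotopy dense in $N\times_AQ$.*

**Proof:** Put $\omega=\min(1,\mathrm{dist}(\cdot,A))$. The map $(x,u)\mapsto(x,\omega(x)u)$ identifies the reduced product with
$$\{(x,v)\in N\times Q: v_m\le\omega(x)\text{ for all }m\}.$$
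Truncation of coordinates retracts $N\times Q$ onto this set. For the second assertion, push the first coordinate off $A$, truncate, and then apply the homotopy of the reduced product induced by one that pushes $Q$ into $Q'$. ∎

## 2. Folding.

This section contains the proof of Proposition 0.1.

Define a possibly discontinuous function $\rho:M\to M$ to be $\varphi_i$ on $J_i$ and the identity elsewhere. By (f2) we have $\rho^2=\rho$, and the fibres of $q$ are those of $\rho$. By (f3), the union $\Gamma$ of the diagonal and the graphs of the $\varphi_i$ is closed. Two points $x,x'$ are identified exactly when $(x,y),(x',y)\in\Gamma$ for some $y$. So the relation is closed, and $Y$ is a metric compactum.

*An auxiliary absolute retract.*

Embed $B=\mathrm{Prob}(M)$ affinely in $\ell^2$, and identify $M$ with the Dirac measures. Fix a retraction $\varrho:B\to M$. Making the same identifications in $B$ gives a compactum $Y'\supset Y$, and $\varrho$ induces a retraction $Y'\to Y$.

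Call a point of $B\setminus\bigcup_i(J_i\setminus R_i)$ an *apex*. Each point of $Y'$ is represented by exactly one apex.

Put
$$D_i=\mathrm{Prob}(\varphi_i(J_i)),\qquad V_i=\mathrm{Prob}(J_i),\qquad A_i=D_i\cup J_i\subset B.$$
Since $D_i\cap M=\varphi_i(J_i)$, the set $D_i$ consists of apexes, and $D_i\cap J_i=R_i$. Thus $A_i$ is an AR. The family $A_i$ is null, and $A_i\cap A_k\subset D_i\cap D_k$ for $i\ne k$.

Choose retractions $\sigma_i:D_i\to R_i$. Embed $A_i$ in the convex compactum $E_i=D_i\times V_i$ by
$$x\mapsto(x,\sigma_i(x))\quad(x\in D_i),\qquad x\mapsto(\varphi_i(x),x)\quad(x\in J_i).$$
The two formulas agree on $R_i$. Choose retractions $r_i:E_i\to A_i$.

Let $N$ be obtained by attaching each $E_i$ to $B$ along $A_i$, so that the family $E_i$ is null. Explicitly, send $x\in E_i$ to
$$\big(r_i(x),\ 2^{-i}\,\mathrm{dist}(x,A_i)\,(1,x)\big),$$
where the second coordinate lies in a separate orthogonal Hilbert summand for each $i$. Then $N$ is compact.

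By (A), each $N_k=B\cup E_1\cup\dots\cup E_k$ is an AR. The straight-line homotopies to $r_i$ in the sets $E_i$, $i>k$, deform $N$ onto $N_k$. By nullity this deformation is continuous, and it is small for large $k$. So $N$ is an AR by (B).

Define $p:N\to Y'$ to be the quotient map on $B$, and to send $(x,v)\in E_i$ to the class of $x$. It is continuous by nullity. Its fibre with apex $y$ is the union of $\{y\}$ and the convex *pieces* $\{y\}\times V_i$, one for each $i$ with $y\in D_i$. Distinct pieces of a fibre meet only in $y$.

**2.1 Lemma.** *The map $p$ has a fibrewise barycentre.*

**Proof:** Let $\mu$ be supported on the fibre with apex $y$. Put
$$m_i=\int_{\{y\}\times V_i}(v-\sigma_i(y))\,d\mu,$$
with $m_i=0$ if $y\notin D_i$. Then
$$\sum_{i>k}\|m_i\|\le\sup_{i>k}\mathrm{diam}\,V_i.\tag{2.1.1}$$
If some $i$ satisfies $\|m_i\|>\sum_{k\ne i}\|m_k\|$, put
$$\beta(\mu)=\Big(y,\ \sigma_i(y)+\Big(1-\frac{\sum_{k\ne i}\|m_k\|}{\|m_i\|}\Big)m_i\Big)\in E_i.$$
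Otherwise put $\beta(\mu)=y$. Note that $\beta(\delta_x)=x$ for all $x$.

To check continuity, let $\mu_n\to\mu$. We may assume that the corresponding apexes $y_n$ converge to a point $y$.

Suppose first that $y$ is not an apex. It then lies in none of the closed sets $D_i$, so the fibres carrying $\mu_n$ shrink to $y$. Hence $\mu=\delta_y$ and $\beta(\mu_n)\to y=\beta(\mu)$.

Suppose now that $y$ is an apex. Let $S$ be the union of the fibres with apexes $y_n$ and $y$, which is compact. A point of $E_i$ that is a limit of points of $S\setminus E_i$ is an apex. This follows from nullity and from $E_i\cap E_k\subset D_i$ for $k\ne i$. The integrand defining $m_i$ vanishes at apexes, so its extension by zero is continuous on $S$. Thus $m_i(\mu_n)\to m_i(\mu)$, and (2.1.1) gives
$$\sum_i\|m_i(\mu_n)-m_i(\mu)\|\to0.$$

If $\mu$ has a dominating index, the same index dominates for large $n$, and the formula gives $\beta(\mu_n)\to\beta(\mu)$. If it has none, the positive part of $\sup_i(\|m_i\|-\sum_{k\ne i}\|m_k\|)$ tends to zero along $\mu_n$. Then $\beta(\mu_n)\to y$, by continuity for each fixed index and by nullity for large indices. ∎

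**Proof of Proposition 0.1(1).** By Lemmas 2.1 and 1.1, $Y'$ is an AR. Hence so is its retract $Y$. ∎

**Proof of Proposition 0.1(2).** Restrict the map of Lemma 1.1 to obtain $h:W=Y\times(0,1]\to N$. Modify $h$ by the deformations of $E_i$ onto $A_i$, applying the $i$-th one fully for $t\ge1/i$ and not at all for $t\le1/(2i)$. The new map is asymptotic to the old one, and we still call it $h$.

Put
$$W_0=h^{-1}(B),\qquad W_i=h^{-1}(E_i)\cap\{t\le1/i\},\qquad W'=\bigcup_{i\ge1}W_i.$$
The family $W_i$ is locally finite, and the closed sets $W_0,W'$ cover $W$.

Define $f=\varrho h:W_0\to M$. Define $f':W'\to M$ on $W_i$ by applying $\varrho$ to the $D_i$-coordinate of $h$. These definitions agree on the overlaps of the $W_i$, $i\ge1$. The maps $qf$ and $qf'$ combine to a map asymptotic to the projection $W\to Y$.

The intersection $W_0\cap W'$ is the union of the closed sets
$$S_0=\{w\in W_0\cap W':f(w)=f'(w)\},\qquad S_i=W_i\cap h^{-1}(J_i)\quad(i\ge1).$$
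The sets $S_i$, $i\ge1$, are pairwise disjoint. On $S_i$ we have $f'=\varphi_if$. So $f(S_0\cap S_i)\subset R_i$ by (f2).

We now apply Lemma 1.2 repeatedly. For each $i\ge1$, choose $g:S_0\cap S_i\to U_i\cap R_i$ asymptotic to $f$. Extend it to $g:S_i\to U_i$, still asymptotic to $f$. By (f3), the union of these maps is asymptotic to $f$. Extend it to $g:W_0\to U$ with the same property.

Next put $g'=g$ on $S_0$ and $g'=\varphi_ig$ on $S_i$. This is consistent because $\varphi_i$ fixes $R_i$. The map $g'$ takes values in $U$, and it is asymptotic to $f'$, again by (f3). Extend it to $g':W'\to U$, asymptotic to $f'$.

The maps $qg$ and $qg'$ agree on $W_0\cap W'$. They define a map $W\to q(U)$ asymptotic to the projection, which is the required homotopy. ∎

## 3. A geometric model for a convergence action.

Let $G$ and $\Lambda$ be as in Theorem 0.2. The kernel of the action is finite. After dividing by it, we assume that the action is faithful.

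We use the theorem of Ding and Zalloum [DZ, Theorem 1.2]: *every convergence action on a perfect compactum is the boundary action of a proper isometric action on a geodesic hyperbolic space.* Properness here means that orbits leave every bounded set. The space itself need not be proper.

**3.1 Lemma.** *$G$ acts on a connected locally finite hyperbolic graph $X$, freely on the vertices, so that $\partial X$ is equivariantly homeomorphic to $\Lambda$.*

**Proof:** In the space given by [DZ], fix $\kappa$ such that any two boundary points are joined by a $(1,\kappa)$-quasigeodesic. The union $X_1$ of all such lines is invariant and quasiconvex, with limit set $\Lambda$.

Each point of $X_1$ is uniformly close to a uniform quasigeodesic ray from a base point to $\Lambda$. Rays with sufficiently close endpoints stay uniformly close for any prescribed time. Since $\Lambda$ is compact, there is therefore an $R$ such that every bounded subset of $X_1$ is covered by finitely many $R$-balls.

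Choose a maximal set $O\subset X_1$ whose points have orbits at pairwise distance greater than $2R$. The map $G\times O\to X_1$, $(g,x)\mapsto gx$, has coarsely dense image, and preimages of bounded sets are finite. Join two elements of $G\times O$ when their images are within a large fixed distance. The resulting graph is locally finite and equivariantly quasi-isometric to $X_1$. ∎

Fix a vertex $o$ of $X$.

**3.2 Lemma.** *There is a free subgroup $F=\langle b_1,b_2\rangle$ of rank two such that:*

1. *its orbit map is a quasi-isometric embedding, so that $\partial F\subset\Lambda$;*
2. *the translation length in $X$ of each $f\in F$ is at least twice its cyclically reduced length;*
3. *$g\,\partial F\cap\partial F=\emptyset$ for every $g\in G\setminus F$.*

**Proof:** The action on $X$ is proper and non-elementary, so it satisfies the condition WPD of [BF]. Propositions 2 and 6 of that paper give loxodromic elements $a_1,\dots,a_4$ whose eight oriented quasi-axes are pairwise inequivalent: translates of one do not fellow travel another, in the same direction, for arbitrarily long times. In particular, the eight fixed points $a_i^\pm$ lie in distinct $G$-orbits.

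Every $g\ne1$ has nowhere dense fixed set in $\Lambda$. Indeed, suppose that $g$ fixes a nonempty open set pointwise. Conjugate $g$ by the powers of a loxodromic element with repelling point in that set. These conjugates eventually fix a given triple, so they take finitely many values. One of these values fixes all of $\Lambda$, and so $g=1$.

The stabilizer of $a_1^-$ has finitely many elements of finite order, and its other elements fix only $a_1^\pm$. Since orbits are dense, we may replace $a_2$ by a conjugate so that only the identity fixes both $a_1^-$ and $a_2^+$. Arrange the same for $a_3^-$ and $a_4^+$. Put
$$b_1=a_1^na_2^n,\qquad b_2=a_3^na_4^n.$$

Expand a reduced word in $b_1,b_2$ into the letters $a_i^{\pm1}$. Consecutive syllables $x^n,y^n$ satisfy $x^-\ne y^+$. By the local-to-global principle, for large $n$ the prefixes trace a quasigeodesic in $X$, with constants independent of $n$. This gives (1) and (2) for large $n$.

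Suppose that (3) fails for arbitrarily large $n$, say $g\xi=\xi'$ with $\xi,\xi'\in\partial F$ and $g\notin F$. Let $p_k,p'_l$ be the prefixes of the expanded words of $\xi,\xi'$. The rays $gp_ko$ and $p'_lo$ eventually fellow travel, at a distance independent of $n$. Choose $k$ far along this part, at the middle of a letter $b_j^{\pm1}$. By symmetry we may take $j=1$. Choose $l$ so that $h=(p'_l)^{-1}gp_k$ moves $o$ a bounded distance. Along a subsequence, $h$ is constant.

Recentre the two expanded paths at $k$ and $l$, and let $n\to\infty$ along a further subsequence. The first converges to a line with ends $a_1^-,a_2^+$. The second converges to a line with ends $ha_1^-,ha_2^+$. The latter ends cannot be $a_i^-,a_i^+$, because the eight orbits are distinct. So $l$ stays within bounded distance of a junction of syllables. We may move $l$ to that junction, say $x^n|y^n$, and again assume that $h$ is constant.

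Now $\{x^-,y^+\}=h\{a_1^-,a_2^+\}$. Distinctness of the orbits forces $h$ to fix both points, so $h=1$. It also forces $(x,y)$ to be $(a_1,a_2)$ or $(a_2^{-1},a_1^{-1})$. Such junctions occur only in the middle of $b_1^{\pm1}$. Hence $p_k,p'_l\in Fa_1^n$, and $g=p'_lp_k^{-1}\in F$, a contradiction. ∎

*The compactified Rips complex.*

For a finite set $\sigma$ of vertices, let $\mathrm{hull}(\sigma)$ be the set of vertices on geodesics between points of $\sigma$. These sets are uniformly quasiconvex. Let $P$ be the Rips complex of $X$ with a parameter $d\ge\max_j d_X(o,b_jo)$, so large that each $\mathrm{hull}(\sigma)$ spans a contractible subcomplex.

Such a $d$ exists by Rips' argument [BH, III.Γ.3.23], which pushes a farthest vertex towards a base vertex. That argument works inside any quasiconvex set once $d$ is large compared with the hyperbolicity and quasiconvexity constants.

Let $\overline P=P\cup\Lambda$ be the Gromov compactification.

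**3.3 Lemma.** *$\overline P$ is an AR, and $P$ is homotopy dense in it.*

**Proof:** Let $\Sigma$ be the full simplex on the vertices of $X$, with the weak topology. By induction on skeleta, there is a retraction $r:\Sigma\to P$ that sends each simplex $\sigma$ into the span of $\mathrm{hull}(\sigma)$. In particular $P$ is contractible, and hence an AR.

Cover $Z=(\overline P\times[0,1])\setminus(\Lambda\times\{0\})$ by a locally finite null family of relatively compact open sets. Label each set by a vertex $v$ for which its distance to $(v,0)$ is nearly minimal, with errors tending to zero. The labels of sets near $(\xi,0)$, $\xi\in\Lambda$, are then near $\xi$. A partition of unity gives a map $g:Z\to\Sigma$. On $Z$ put
$$H(x,t)=r\big((1-\lambda)x+\lambda g(x,t)\big),\qquad\lambda=\min\big(1,\ t/\mathrm{dist}(x,\Lambda)\big).$$

This map is continuous, takes values in $P$, and satisfies $H(x,0)=x$. Hulls of sets near $\xi\in\Lambda$ are near $\xi$. So $H$ extends continuously by $H(\xi,0)=\xi$. Now apply (B). ∎

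The edges from $fo$ to $fb_jo$, $f\in F$, form a copy $T\subset P$ of the Cayley tree of $F$. Its closure $\overline T=T\cup\partial F$ is a dendrite. Every point of $T$ has trivial stabilizer in $G$, since $G$ acts freely on vertices and $b_j^2\ne1$. The family $g\overline T$, $gF\in G/F$, is null, since $T$ is quasiconvex and only finitely many of its translates meet a given ball.

**3.4 Lemma.** *There are a dendrite $\Delta$, a homotopy dense set $\Delta^\circ\subset\Delta$, and a map $\alpha:\Delta\to\overline P$ such that:*

1. *$o\in\alpha(\Delta^\circ)\subset P$, and the translates of $\alpha(\Delta^\circ)$ cover $P$;*
2. *the family $g\alpha(\Delta)$, $g\in G$, is null;*
3. *$\alpha(\Delta)$ contains no point of $G\,\partial F$ and no fixed point of a loxodromic element.*

**Proof:** Let $D$ be the set of vertices $v$ with $d_X(v,o)=d_X(v,Go)$. Its translates cover the vertex set. It contains all vertices on geodesics from $o$ to its points.

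Join each $v\in D\setminus\{o\}$ to one neighbour closer to $o$, and attach an extra arc at every $v\in D$. This gives a locally finite tree $\Delta^\circ$. Let $\Delta$ be its end compactification. Map the extra arc at $v$ onto the closed star of $v$ in $P$ by a Peano curve starting at $v$, and map the remaining edges by inclusion. Rays from $o$ go to geodesics, so this extends to a map $\alpha$ on $\Delta$. It satisfies (1).

For $v\in gD$, the Gromov product $(v|go)_o$ is at least $d_X(o,go)/2$. This gives (2).

For each point $\xi$ named in (3), there are distinct $g_n\in G$ such that $g_no$ runs to $\xi$ along a quasigeodesic. The points $g_n^{-1}o$ and $g_n^{-1}\xi$ then stay a definite distance apart in $\overline P$. By (2), $\alpha(\Delta)$ cannot contain both $o$ and $\xi$. ∎

## 4. A wandering Cantor set.

Our goal here is an AR, acted on by $G$, that contains a smaller AR with disjoint null translates. The smaller AR will contain a Cantor set of limit points.

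*An equivalence relation on $\partial F$.*

Apply Lemma 3.2 to the action of $F$ on $T$. Let $\theta:F\to F$ send the basis to the basis of the resulting subgroup. Put $F_m=\theta^m(F)$ and $\Lambda_m=\partial F_m\subset\partial F$. By induction,
$$f\Lambda_m\cap\Lambda_m=\emptyset\quad\text{for }f\in F\setminus F_m,$$
and nontrivial elements of $F_m$ have cyclically reduced length at least $2^m$.

Write $x\sim_my$ if $x=y$ or if both points lie in one $F$-translate of $\Lambda_m$. These translates form a null family, so $\sim_m$ is a closed equivalence relation. Let $\sim$ be the intersection of all the $\sim_m$. Call a class of $\sim$ with more than one point a *leaf class*.

**4.1 Lemma.** *There is a Cantor set $C\subset\partial F$ such that:*

1. *$fC\cap C=\emptyset$ for $f\in F\setminus\{1\}$;*
2. *$C$ meets no leaf class;*
3. *if $f_n\in F$ are distinct, and $x_n,y_n\in f_nC$ converge to $x,y$, then $x\sim y$.*

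**Proof:** The set $\Lambda_{m+1}$ is a proper closed subset of $\Lambda_m$. By north–south dynamics, every nonempty open subset of $\Lambda_m$ contains a translate of it.

Enumerate $F\setminus\{1\}$ as $h_1,h_2,\dots$. For each binary word $w$ of length $m$, we choose a translate $B_w$ of $\Lambda_m$, starting with $B_\emptyset=\partial F$, so that:

- $B_{w0}$ and $B_{w1}$ are disjoint subsets of $B_w$;
- $\mathrm{diam}\,B_w<1/m$ for $m\ge1$;
- $h_iB_w\cap B_{w'}=\emptyset$ whenever $i\le m=|w|=|w'|$.

For the inductive step, first choose distinct points with the last property in the parent sets. This is possible because each $h_i$ fixes only two points. Then choose translates of $\Lambda_m$ close to these points. The set $C=\bigcap_m\bigcup_{|w|=m}B_w$ satisfies (1) and (2).

For (3), assume $x\ne y$ and fix $m$. The set $C$ is covered by the finitely many disjoint closed sets $B_w$ with $|w|=m$. So any segment in the convex hull of $C$ that is far enough from $o$ lies in the convex hull of a single $B_w$.

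Let $\sigma$ be a finite segment of the line $(x,y)$. For large $n$, the segment $f_n^{-1}\sigma$ lies in the convex hull of $C$, and it tends to infinity. Hence $\sigma$ lies in the convex hull of a translate of $\Lambda_m$. Only finitely many such hulls contain a given vertex, so one of them contains the whole line. Thus $x\sim_my$. ∎

Partition $\partial F$ into the leaf classes, the sets $fC$, and the remaining singletons. By Lemma 4.1, this partition defines a closed invariant equivalence relation. Let $\mathcal Z$ be the compact quotient.

For $z\in\mathcal Z$, let $\overline T_z$ be the smallest subcontinuum of $\overline T$ containing the class $z$, and put $T_z=\overline T_z\cap T$. The set of pairs $(t,z)$ with $t\in\overline T_z$ is closed, because arcs in a dendrite depend continuously on their endpoints. Therefore $F$ acts freely, properly and cocompactly on
$$\mathcal L=\{(t,z):t\in T_z\}\subset T\times\mathcal Z.$$
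Choose an $F$-invariant map $e:\mathcal L\to Q$ that induces an embedding of $\mathcal L/F$.

*Collapsing the leaves.*

Put $I=[0,1]$ and
$$M_0=\overline P\times_\Lambda(I\times Q\times Q)=(P\times I\times Q\times Q)\cup\Lambda.$$
This is an AR by Lemmas 1.3 and 3.3. We write its points outside $\Lambda$ as $(x,s,v,u)$, and call $s$ the *height*. The group $G$ acts on the first coordinate.

For $z\in\mathcal Z$, define the compact set
$$K_z=\{(t,0,e(t,z),u):t\in T_z,\ u\in Q\}\cup z.$$
These sets satisfy
$$gK_z\cap K_{z'}\ne\emptyset\quad\Longrightarrow\quad g\in F\ \text{ and }\ gz=z'.\tag{4.1.1}$$
For an intersection in $\Lambda$, this follows from Lemma 3.2(3). For any other intersection, we have $gt=t'$ and $e(t,z)=e(t',z')$. Then $(t',z')=f(t,z)$ for some $f\in F$, and $g=f$ because $t$ has trivial stabilizer.

Call $gK_z$ a *leaf* if $z$ is a leaf class. Let $q_1:M_0\to M_1$ collapse each leaf to a point, and put $J=K_C$.

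**4.2 Proposition.** *The space $M_1$ is a compact AR, and $q_1$ sends homotopy dense sets to homotopy dense sets. The sets $gJ$, $g\in G$, embed in $M_1$ as a pairwise disjoint null family.*

**Proof:** Consider distinct sets $g_nK_{z_n}$ with diameters bounded below. The translates of $\overline T$ form a null family, so along a subsequence we may write these sets as $gK_{z_n}$, with $z_n\to z$. All their accumulation points lie in $gK_z$.

The diameters of the classes $z_n$ are also bounded below. By closedness of $\sim$ and Lemma 4.1(3), the class $z$ contains two distinct $\sim$-related points. By Lemma 4.1(2), it is a leaf class.

It follows that the relation defining $M_1$ is closed, and that the family $q_1(gJ)$ is null. Disjointness and embeddedness follow from (4.1.1) and Lemma 4.1.

By Lemma 1.1, it remains to find a fibrewise barycentre for $q_1$. Make $\overline T$ a compact $\mathbb R$-tree by giving length $2^{-n}$ to the edges at distance $n$ from $o$. Put $\omega=\mathrm{dist}(\cdot,\partial F)$.

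Let $\mu$ be a measure on a leaf $K_z$. Let $t_\mu$ minimize the mean squared distance to the projection of $\mu$ to $\overline T$. This point is unique, lies in $\overline T_z$, and depends continuously on $\mu$. If $t_\mu\in\partial F$, put $\beta(\mu)=t_\mu$. Otherwise put
$$\beta(\mu)=(t_\mu,0,e(t_\mu,z),u_\mu),\qquad u_\mu=\frac{\int\omega(t)\,u\,d\mu}{\max\big(\omega(t_\mu),\ \int\omega(t)\,d\mu\big)}.$$
The integrands extend continuously by zero over $\partial F$, and the cube coordinates are collapsed there. So $\beta$ is jointly continuous in $\mu$ and $z$. It sends each Dirac measure to its point.

Transport $\beta$ to the other leaves using fixed representatives of $G/F$, and put $\beta(\delta_x)=x$ elsewhere. Let $\mu_n\to\mu$ in $\mathcal P(q_1)$. If the fibres carrying $\mu_n$ shrink to a point, then $\mu$ is a Dirac measure and $\beta(\mu_n)\to\beta(\mu)$. Otherwise, along a subsequence, these fibres are $gK_{z_n}$ with $z_n$ converging to a leaf class, and the joint continuity applies. ∎

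## 5. The action on the Hilbert cube.

We fold twice. The first folding puts all points of height at least $1/2$ into the image of $\Lambda$. The second uses a subspace at height $1$ to do the same for the remaining points.

*Two folding maps.*

Write $\overline\tau=\overline T_C=\tau\cup C$, where $\tau=T_C$. After translating $C$, assume that $o\in\tau$. Choose an embedding $e':\overline\tau\to Q$, and put
$$\eta(t)=(t,0,e(t,C))\quad(t\in\tau),\qquad\eta'(t)=(o,1,e'(t))\quad(t\in\overline\tau).$$
Then $J=(\eta(\tau)\times Q)\cup C$ is a copy of $\overline\tau\times_CQ$. Put
$$J'=\eta'(\overline\tau)\times Q,\qquad R=\{\eta(o)\}\times Q,\qquad R'=\{\eta'(o)\}\times Q.$$
All four sets are compact ARs. The translates of $J'$ are pairwise disjoint and form a null family.

Choose a map $\Phi=(\gamma,\psi):\overline\tau\to(\Delta\times I\times Q)\times Q$ such that:

- (i) $\Phi(C)=\Delta\times[1/2,1]\times Q\times Q$, and $\Phi|_C$ has uncountable fibres;
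- (ii) $(\alpha\times\mathrm{id})\gamma(o)=\eta(o)$;
- (iii) $\gamma(\tau\setminus\{o\})\subset\Delta^\circ\times(0,1)\times Q$.

To obtain it, first define $\Phi$ on $C\cup\{o\}$, using $C\cong C\times C$ and the fact that $C$ maps onto every compactum. Extend it over $\overline\tau$, which is possible because the target is an AR. Then apply a homotopy that pushes the target into $\Delta^\circ\times(0,1)\times Q\times Q$, for time $\min(1,\mathrm{dist}(t,C\cup\{o\}))$.

Let $|t|\in[0,\infty]$ be the distance from $o$ for unit edge lengths. Put
$$\lambda_m(t)=\min(1,\max(0,|t|-m)),\qquad b(t,u)_m=(1-\lambda_m(t))u_m+\lambda_m(t)\psi(t)_m.$$
We have $b(o,u)=u$, and $b(t,u)=\psi(t)$ for $t\in C$. For $t\in\tau$, the sequences $b(t,u)$ and $u$ differ in only finitely many places. The formula
$$\varphi(t,u)=\big((\alpha\times\mathrm{id})\gamma(t),\ b(t,u)\big)$$
therefore defines a continuous map $\varphi:J\to M_0$ that fixes $R$.

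Define $\varphi':J'\to M_0$ in the same way, with $[0,1/2]$ in place of $[1/2,1]$ and $\eta'$ in place of $\eta$. It fixes $R'$.

**5.1 Lemma.**

1. *The $G$-translates of $(J,R,\varphi)$ induce a folding system in $M_1$. Let $q_2:M_1\to M_2$ be its quotient map.*
2. *The $G$-translates of $(J',R',\varphi')$ induce a folding system in $M_2$. Let $q_3:M_2\to M_3$ be its quotient map.*

**Proof:** (1) Conditions (f1) and (f3) follow from Proposition 4.2 and Lemma 3.4(2), since $J$ and $\varphi(J)$ share $R$.

A point of $\varphi(J\setminus R)$ either has positive height or lies in $\alpha(\Delta)\cap\Lambda$. In both cases it lies in no set $gK_z$, by Lemma 3.4(3) in the second case. This gives (f2).

(2) Let $\rho_1$ be the function of Section 2 for the first system. Points of height $1$ lie in no leaf and are fixed by $\rho_1$. So $q_2q_1$ is injective on them, which gives (f1). Condition (f3) follows as before.

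By (ii) and (iii), the only other points identified with a point of height $1$ belong to $GC$. A point of $\varphi'(J'\setminus R')$ either has height less than $1$ or lies in $\alpha(\Delta)\cap\Lambda$. It is not in $GC$, so it is not identified with any point of $GJ'$. This gives (f2). ∎

**5.2 Proposition.** *$M_3$ is homeomorphic to the Hilbert cube.*

**Proof:** By Proposition 0.1(1), $M_2$ and then $M_3$ are compact ARs.

For $\epsilon\in\{0,1\}$, let $Q^\epsilon\subset Q$ consist of the sequences eventually equal to $\epsilon$. It is homotopy dense: at time $t$, move the $m$-th coordinate a fraction $\min(1,mt)$ of the way to $\epsilon$. Put
$$U^\epsilon=G\cdot\Big[\Big(\big(P\times(0,1)\times Q\big)\cup\eta(\tau)\cup\eta'(\tau)\Big)\times Q^\epsilon\Big].$$
By Lemma 1.3, the sets $U^0$ and $U^1$ are homotopy dense in $M_0$. They are disjoint and miss all leaves. Hence their images in $M_1$ are disjoint and homotopy dense.

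The sets $\eta(\tau)\times Q^\epsilon$ and $\eta'(\tau)\times Q^\epsilon$ are homotopy dense in $J$ and $J'$, respectively. They meet $R$ and $R'$ in homotopy dense subsets. By (ii), (iii) and the definition of $b$, the maps $\varphi$ and $\varphi'$ send them into $U^\epsilon$. Two applications of Proposition 0.1(2) show that the image of $U^\epsilon$ in $M_3$ is homotopy dense.

We check that the two images remain disjoint. The function $\rho_1$ maps each $q_1(U^\epsilon)$ into itself, so the images in $M_2$ are disjoint.

Suppose that $x\in U^\epsilon$ is identified in $M_2$ with a point $x'\in gJ'$. Then $\rho_1q_1(x)=q_1(x')$, and hence
$$x'\in U^\epsilon\cap gJ'=g(\eta'(\tau)\times Q^\epsilon).$$
The second folding map sends $x'$ into $U^\epsilon$. Thus the function $\rho_2$ of the second system maps each $q_2q_1(U^\epsilon)$ into itself, and the images in $M_3$ are disjoint.

So $M_3$ is a compact AR with two disjoint homotopy dense subsets. By (C), it is homeomorphic to $Q$. ∎

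**Proof of Theorem 0.2.** All identifications are $G$-invariant, so $G$ acts on $M_3\cong Q$ by homeomorphisms. Let $\pi$ be the restriction of $q_3q_2q_1$ to $\Lambda$.

By (i) and Lemma 3.4(1), every point of height at least $1/2$ is identified with a point of $GC$. This applies in particular to the points of $GJ'$. Every point of height at most $1/2$ is identified with a point of $GJ'$. Hence $\pi$ is onto, and the action on $M_3$ is minimal.

If $g_n\to a$ locally uniformly on $\Lambda\setminus\{a'\}$, then $g_n\to\pi(a)$ locally uniformly on $M_3\setminus\{\pi(a')\}$. So the action on $M_3$ is a convergence action. This also shows that parabolic elements remain parabolic.

Finally, let $\xi\in\Lambda$ be fixed by a loxodromic element $g$. By Lemma 3.4(3), $\xi$ lies in no translate of $\varphi(J)$ or $\varphi'(J')$. It does not lie in $GC$, since the translates of $C$ are pairwise disjoint.

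Suppose that $\xi$ lies in a leaf. After conjugating, we may assume that it lies in a leaf class in $\partial F$. Then $g\in F$, and $g$ preserves a translate of $\Lambda_m$ for every $m$. So $g$ is conjugate into every $F_m$, which contradicts the bound $2^m$ on cyclically reduced lengths.

Thus $\xi$ takes part in no identification. The two fixed points of $g$ have distinct images, and $g$ is loxodromic on $Q$. ∎

**Proof of Corollary 0.3.** Apply Theorem 0.2 to $\Lambda=\partial G$, and then apply Lemma 3.1 to the action on $Q$. This gives a proper action on a locally finite hyperbolic graph with boundary and limit set $Q$. All elements of infinite order are loxodromic.

If $g_n\to\xi\in\partial G$, then $\xi$ is the attracting point of the sequence on $\partial G$. So $\pi(\xi)$ is its attracting point on $Q$, and the corresponding orbit points in the graph converge to $\pi(\xi)$. Hence $\pi$ extends the orbit map continuously, and it is the Cannon–Thurston map. By (i), it has an uncountable fibre. ∎
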